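\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\as{\alpha_{\mathrm S}}
\newcommand\qt{q_T}
\newcommand\Ct{\widetilde C}
\newcommand\Ein{\mathrm{Ein}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\bk{{\bf k}}
\newcommand\bb{{\bf b}}

\begin{document}

\begin{center}
{\Large\bf Transverse-momentum resummation beyond leading power:}\\[2mm]
{\Large\bf an all-order study of $Z$ production}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the terms of relative order $\qt^2/M^2$ in the transverse-momentum ($\qt$) spectrum of Drell--Yan pairs of mass $M$. They contain large logarithms, which present predictions, up to N$^4$LL accuracy, keep only at fixed order. We resum these logarithms to all orders, in every partonic channel and with full colour dependence. We obtain the complete leading tower, $\as^n\ln^{2n-1}(M^2/\qt^2)$. We also obtain the next tower with its exact dependence on $z=M^2/\hat s$, apart from terms supported at $z=1$. The results are given in closed form and are compared with known analytic results at one, two and three loops.
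\end{abstract}

\section{Introduction}

The transverse-momentum spectrum of the $Z$ boson is among the best measured distributions at the Tevatron and the LHC. It is used to determine $\as$, to constrain parton densities and to model $W$ production in measurements of the $W$ mass. Most events have $\qt$ well below the mass $M$ of the lepton pair. There the perturbative coefficients grow as powers of $L_q=\ln(M^2/\qt^2)$.

The leading-power terms, $\as^nL_q^m/\qt^2$, can be resummed in impact-parameter space \cite{CSS}. Bozzi et al.\ \cite{Bozzi} wrote the $Z$ spectrum as the sum of a resummed component, computed with next-to-leading logarithmic accuracy, and a finite component, computed at ${\cal O}(\as)$. The first is now known to approximate N$^4$LL accuracy and the second to ${\cal O}(\as^3)$ \cite{N3LO,N4LL}. The power corrections induced by lepton cuts have also been resummed \cite{fid}. In all these predictions the finite component of the inclusive spectrum is still truncated at fixed order.

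This component has logarithms of its own. At next-to-leading power (NLP),
\begin{equation}
\label{towers}
M^2\,\frac{d\hat\sigma^{\rm (fin.)}}{d\qt^2}=\sum_{n\ge1}\as^n\left[A_n(z)L_q^{2n-1}+B_n(z)L_q^{2n-2}+\dots\right]+{\cal O}(\qt^2/M^2),
\end{equation}
where $z=M^2/\hat s$ and $\sqrt{\hat s}$ is the partonic energy. The truncation fails when $\as L_q^2\sim1$, just as it does at leading power.

The ${\cal O}(\as)$ power corrections are known \cite{Ebert,Cieri,Ju}, and so is the real--virtual $qg$ contribution at ${\cal O}(\as^2)$ \cite{Oleari}. Operator expansions beyond leading power have been developed in Refs.~\cite{TMD}. The closest all-order results concern the energy--energy correlation (EEC) in ${\cal N}=4$ Yang--Mills theory \cite{MVY,CZZ,plateau}, where all partons have the same colour charge. We know of no published resummation of the series (\ref{towers}) in QCD.

In this paper we determine $A_n(z)$ completely, and $B_n(z)$ for $z<1$, for all $n$ and in all partonic channels. The $A_n$ are supported at $z=1$, so the $B_n$ are the leading coefficients everywhere else. For $n\ge4$ these terms are not included in the predictions of Refs.~\cite{N3LO,N4LL}. We do not compute the part of $B_n$ supported at $z=1$.

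The calculation rests on one observation. At large impact parameter, nearly all power corrections vanish. Those that survive at this accuracy come from one emission, or from the double residue of the two-emission cross section at its initial-state collinear poles. We evaluate the residue with complex momenta, as in Ref.~\cite{BCFW}. To include virtual corrections we use infrared evolution \cite{KL} and known results on soft quarks \cite{softq,Beneke}. As is usual in resummation, we take collinear factorization and the expansion by regions \cite{regions} as given.

Section~\ref{sec:theory} derives the all-order structure. Section~\ref{sec:fo} computes the fixed-order input, Sect.~\ref{sec:res} gives the resummed spectrum, and Sect.~\ref{sec:checks} compares it with known results. Section~\ref{sec:sum} contains a summary.

\section{Transverse-momentum resummation at next-to-leading power}
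\label{sec:theory}

We consider $i(p_1)+j(p_2)\to V(q)+X$ with $V=Z/\gamma^*$, integrated over rapidity and lepton angles. Quarks are massless, and diagrams in which $V$ couples to a closed virtual quark loop are omitted. Let $c_{q,h}$ be the coupling of $V$ to a quark of helicity $h$, with $c_{\bar q,h}=-c_{q,-h}$. We define
\begin{equation}
e_q^2=\sum_hc_{q,h}^2,\qquad \rho^\pm_{ij}=\sum_hc_{i,h}\,c_{j,\pm h},\qquad a=\frac{\as}{2\pi},\qquad \Ct=C_F-\frac{C_A}2 .
\end{equation}
We write $d\hat\sigma_{ij}/d\qt^2=\sigma_0\,z\,\Sigma_{ij}(z,\qt)$, with $\Sigma_{q\bar q}=e_q^2\,\delta(1-z)\delta(\qt^2)$ at Born level. Mellin moments are $\Sigma_N=\int_0^1dz\,z^{N-1}\Sigma$.

At large impact parameter $b$ we expand
\begin{equation}
\label{W}
{\cal W}_{ij,N}(b)=\int\frac{d^2{\bf q}_T}{\pi}\,e^{i\bb\cdot{\bf q}_T}\,\Sigma_{ij,N}
={\cal W}^{\rm LP}_{ij,N}+\frac{4\,F_{ij,N}(L)}{b^2M^2}+\dots ,
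\end{equation}
where $L=\ln(M^2b^2/b_0^2)$ and $b_0=2e^{-\gamma_E}$. The factorization scale is $b_0/b$. The first term is the usual resummed component, and our aim is to compute $F$. To return to $\qt$ space we use
\begin{equation}
\label{FT}
\int\frac{d^2{\bf q}_T}{\pi}\,e^{i\bb\cdot{\bf q}_T}\Big(\frac{\qt^2}{M^2}\Big)^{\epsilon}
=-\frac{4\epsilon}{b^2}\,e^{-\epsilon L}\left[1+{\cal O}(\epsilon^3)\right].
\end{equation}
Up to terms with three fewer logarithms, the NLP part of the hadronic moments is therefore
\begin{equation}
\label{inverse}
M^2\Sigma_N^{\rm NLP}=h_N+\sum_{ij}\int_0^{L_q}dL\;f_{i,N}(Me^{-L/2})\,f_{j,N}(Me^{-L/2})\,F_{ij,N}(L),
\end{equation}
where $f_{i,N}(\mu)$ are the moments of the parton densities. The constant $h_N$ contains no logarithms. Only its known ${\cal O}(a)$ term \cite{Cieri} enters the two towers in Eq.~(\ref{towers}).

We call the terms $a^nL^{2n-2}$ and $a^nL^{2n-3}$ of $F$ the first and second tower. Polynomials in $N$ correspond to $\delta(1-z)$ and its derivatives. The symbol $\doteq$ denotes equality of the first tower, and equality of the second up to such polynomials. The running of the coupling does not enter at this accuracy.

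To find $F$, we sort the real and virtual partons by their transverse momentum $k_T$.
\begin{itemize}
\item[(i)] Partons with $k_T\ll1/b$ do not affect the Fourier phase. By collinear factorization, they only set the scale of the parton densities to $b_0/b$.
\item[(ii)] Real partons with $k_T\gg1/b$ must balance each other. The integrand can be expanded in their total transverse momentum, which gives derivatives of $\delta^2(\bb)$. Such \emph{contact terms} vanish at $b\ne0$. Hence only virtual partons contribute in this range. Each gives at most two logarithms, one from $k_T$ and one from rapidity.
\item[(iii)] Partons with $k_T\sim1/b$, which we call \emph{recoil partons}, give no logarithm from $k_T$. They are either collinear to a beam or soft. Each cluster of soft recoil partons with comparable rapidities gives at most one logarithm, from its overall rapidity.
\end{itemize}
A configuration with $m$ recoil partons and $r$ soft clusters thus contributes at most $a^mL^r(aL^2)^n$. If all of them are soft, the weight $z^N$ can be expanded in their momenta, and the result is a polynomial in $N$. So the case $m=r=3$, and that of two partons in one soft cluster, only give polynomials in the second tower. We are left with one recoil parton, or with two at widely separated rapidities, at least one of them soft.

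In the second case let $k_1$ be the forward parton and $k_2$ the backward one, and define
\begin{equation}
x_1=\frac{2p_2\cdot k_1}{\hat s},\qquad x_2=\frac{2p_1\cdot k_2}{\hat s},\qquad z_i=1-x_i,\qquad t_i=2p_i\cdot k_i=\frac{\bk_i^2}{x_i}.
\end{equation}
The rapidity ordering means $x_1x_2\hat s\gg|\bk_1||\bk_2|$, that is $x_1x_2\gg e^{-L}$. Every propagator except $1/t_1$ and $1/t_2$ is then dominated by a term independent of $\bk_1$ and $\bk_2$, and it expands in polynomials of these vectors. If one of the partons is virtual, its transverse integral is scaleless. If both are real, a term that lacks either pole is a contact term. Therefore \emph{only terms with poles in both $t_1$ and $t_2$ contribute}.

We now turn to the virtual partons of class (ii). For a momentum $l=\alpha p_1+\beta p_2+l_T$, the double-logarithmic region is $\alpha,\beta<1$ with $\alpha\beta>e^{-L}$. Following Ref.~\cite{KL}, we lower the cutoff on $l_T$ from $M$ to $1/b$. A shell in $l_T$ gives a double logarithm only where its integrand is flat in rapidity.

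An eikonal gluon has this property. By coherence, it couples to the total colour charges on its two sides in rapidity, and these are opposite. Its colour factor is thus a Casimir invariant $C(\alpha,\beta)$, and the amplitude is multiplied by
\begin{equation}
\label{area}
\exp\Big\{-a\int\frac{d\alpha}{\alpha}\frac{d\beta}{\beta}\;\theta(\alpha\beta-e^{-L})\,C(\alpha,\beta)\Big\}.
\end{equation}
For the Born amplitude $C=C_F$, and the square of this factor is $e^{-aC_FL^2}$. Suppose that a real parton with fraction $\beta_k$ is emitted from line 1. A gluon with $\beta>\beta_k$ couples to the propagator that follows the emission. A gluon with $\beta<\beta_k$ couples to the incoming and emitted partons. The same holds for line 2 with $\beta\to\alpha$. The emission of a soft quark therefore switches $C$ between $C_F$ and $C_A$. For one soft quark, Eq.~(\ref{area}) is the known Sudakov factor with colour $C_A-C_F$ \cite{softq,Beneke}.

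It remains to exclude double logarithms from non-eikonal couplings. By boost invariance, a term of order $1/M^2$ that is flat in rapidity is of first order in $1/p_1$ and in $1/p_2$. To this order the soft partons couple to harder modes through Wilson lines, through covariant derivatives whose coefficients are fixed by Lorentz invariance, and through two kinds of insertions.

The first kind is a quark field or a field strength on an incoming line. Let $x$ be the light-cone fraction absorbed by the line. Including the wave function of the soft parton, the tree-level vertex behaves as $x^\nu$, with $\nu=-1/2$ for a quark and $\nu=0$ or $-1$ for a gluon. In a loop, the parton is emitted with a fraction $x'$ and then rescatters. A second logarithm arises only if the integral over $x'$ diverges. Apart from the eikonal term, this integral is proportional to the eigenvalue of the one-loop kernel of a field on a light-like Wilson line \cite{Belitsky,Beneke},
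\begin{equation}
\label{psi}
\psi(j+\nu+\tfrac12)+\psi(j-\nu-\tfrac12)-2\psi(1),
\end{equation}
where the conformal spin is $j=1$ for quarks and $j=3/2$ for gluons. This is finite for all three values of $\nu$, so these loops give single logarithms only. If the line is accompanied by a collinear recoil parton, exchanges between the two involve momentum fractions of order one. They too give single logarithms.

The second kind is one quark field or one field strength at the hard vertex. There are finitely many such local operators, and each contributes to the amplitude with a single soft parton. Their evolution can therefore be read from the one-loop $Vq\bar qg$ amplitudes \cite{ERT}. In a soft limit, the only finite function in these amplitudes with two large logarithms is the box function of the two small invariants. For a soft gluon it multiplies the tree amplitude. It also does so in the helicity configuration that dominates for a soft quark. The other configuration gives no term flat in rapidity at NLP, as Eq.~(\ref{one}) below shows. The tree-level coefficients thus form an eigenvector of the double-logarithmic evolution, with the eikonal eigenvalue. Iterating the evolution gives Eq.~(\ref{area}) again.

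\section{$Z$ production at small transverse momentum: analytic results}

\subsection{Fixed-order results}
\label{sec:fo}

We begin with one emission, with fractions $\alpha$ and $\beta$. Let $\omega=\qt^2/M^2$. From $z=1-\alpha-\beta$ and $\alpha\beta=\omega z$ we have $z=(1-\alpha)/(1+\omega/\alpha)$. The tree-level matrix elements give
\begin{equation}
\label{one}
\Sigma_N=\frac{a\,e_q^2}{\qt^2}\int\frac{d\alpha}{\alpha}\,\frac{z^{N-1}}{1+\omega/\alpha}\times
\begin{cases}
C_F\,[(1-\alpha)^2+(1-\beta)^2] & (q\bar q),\\
T_F\,\beta\,[(1-\beta)^2+(\alpha+\beta)^2] & (qg).
\end{cases}
\end{equation}
The two terms of the second line are the two helicity configurations mentioned above. The coefficient of $L_q$ is the $\alpha$-independent term of the expansion in $\alpha$ and $\omega/\alpha$. At order $\omega$ we find $M^2\Sigma_N\supset a\,\lambda L_q$, with
\begin{equation}
\label{lambda}
\lambda_{q\bar q}=2e_q^2C_F\,N(N+1),\qquad \lambda_{qg}=-e_q^2T_F\,N .
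\end{equation}
The other NLP terms are independent of $\qt$ and are contact terms. Hence $F=a\lambda$ at this order.

For two emissions we write $\bk_i^2=\kappa_i\bar\kappa_i$, with $\kappa=k_x+ik_y$. The terms singular in both $t_1$ and $t_2$ have simple poles. By azimuthal symmetry, the only such structure at NLP is
\begin{equation}
\label{struct}
\frac1{\kappa_1\bar\kappa_2}+\frac1{\bar\kappa_1\kappa_2}=\frac{2\,\bk_1\cdot\bk_2}{\bk_1^2\,\bk_2^2}.
\end{equation}
We isolate its coefficient at the complex point $\kappa_1=\bar\kappa_2=0$, where $\la p_1k_1\ra=\la p_2k_2\ra=0$. There $t_1=t_2=0$, but $\qt^2=\bar\kappa_1\kappa_2\equiv v\hat s$ does not vanish, and
\begin{equation}
2k_1\cdot k_2=(x_1x_2-v)\,\hat s,\qquad M^2=(z_1z_2-v)\,\hat s .
\end{equation}
We divide the averaged squared amplitude by the Born one with $e_q^2=1$, and write its double pole as $4g_s^4\,R(x_1,x_2,v)/(t_1t_2)$.

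Each emission contributes the measure $a\,dx_i\,d^2\bk_i/(\pi\bk_i^2)$. The Mellin integral of the mass-shell constraint gives
\begin{equation}
\label{weight}
\int dz\,z^{N-1}\,\delta\Big(1+\omega-\frac{z_1z_2}{z}\Big)=\frac{(z_1z_2)^N}{(1+\omega)^{N+1}},\qquad v=\frac{\omega\,z_1z_2}{1+\omega}.
\end{equation}
Since $\int d^2\bk\;e^{i\bb\cdot\bk}\,\bk/(\pi\bk^2)=2i\bb/b^2$, the Fourier transform of Eq.~(\ref{struct}) is $-8/b^2$. The term linear in $\omega$ thus gives
\begin{equation}
\label{T}
F\supset-2a^2\!\int dx_1dx_2\;\theta(x_1x_2-e^{-L})\,T,\qquad
T=(z_1z_2)^N\Big[z_1z_2\frac{\partial R}{\partial v}-(N+1)R\Big]_{v=0}.
\end{equation}

We compute $R$ with all momenta outgoing. Consider first a quark 1, an antiquark 2 and gluons 3 and 4, with $|3\ra=|1\ra$ and $|4\ra=|2\ra$.

For equal gluon helicities the amplitudes are of MHV type \cite{BGK}. After the sums over colours and spins, their ratio to the Born term is
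\begin{equation}
4g_s^4C_F\frac{X}{M^2}\left[\frac{C_A}{2s_{34}}\Big(\frac1{s_{13}s_{24}}+\frac1{s_{14}s_{23}}\Big)+\frac{\Ct\,s_{12}}{s_{13}s_{23}s_{14}s_{24}}\right],
\end{equation}
with $X=(s_{12}+s_{13}+s_{14})^2+(s_{12}+s_{23}+s_{24})^2$. The residue can be read off directly.

For opposite gluon helicities, one pole comes from the amplitude and the other from its conjugate, because only a positive-helicity gluon produces a pole in an angle bracket. Each residue is a three-parton current,
\begin{equation}
\label{J}
J^\mu(i^-,g^-,j^+)\propto\frac{[j|\,q\!\!\!/\,\gamma^\mu|j]}{[ig][gj]},
\end{equation}
in which one pair is merged into $A=|1\ra([1|+[3|)$ or $B=|2\ra([2|+[4|)$. By the Fierz identity, two such numerators with labels $j$ and $j'$ contract to a multiple of $M^2[jj']^2$. The two quark helicities give $[12]^2$ and $[AB]^2$, and the common denominator is $s_{13}s_{24}[A4][3B]$. Multiplying numerator and denominator by $\la12\ra^2$ turns all brackets into invariants. The constant is fixed at $v=0$, where $z_1z_2R$ must be a product of two splitting functions. The sum over helicities is
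\begin{equation}
\label{calR}
{\cal R}=\frac{C_F\,(s_{12}^2+M^4)}{(s_{23}+s_{34})(s_{14}+s_{34})}
+\frac{(s_{12}+s_{23})^2+(s_{12}+s_{14})^2}{M^2}\left[\frac{C_A}{2s_{34}}+\frac{\Ct\,s_{12}}{s_{14}s_{23}}\right].
\end{equation}
Crossing gives three channels, where the forward parton is listed first:
\begin{equation}
\label{cross}
\begin{array}{l|c|c}
 & R/e_q^2 & (s_{12},\,s_{23},\,s_{14},\,s_{34})/\hat s\\ \hline
q\bar q\to Vgg & C_F{\cal R} & (1,\,-x_1,\,-x_2,\,x_1x_2-v)\\
qg\to Vgq & -T_F{\cal R} & (-x_2,\,x_1x_2-v,\,1,\,-x_1)\\
gg\to Vq\bar q & T_F^2{\cal R}/C_F & (x_1x_2-v,\,-x_2,\,-x_1,\,1)
\end{array}
\end{equation}
The process $qg\to Vqg$ with a forward quark has no pole in $t_1$, since $V$ must attach to the quark line.

In four-quark processes a pole requires the splitting $q\to q+g^*$. No tree amplitude has both poles, because there is no $ggV$ vertex. The only contribution is therefore the interference between $V$ emitted from line 2 and $V$ emitted from line 1. It has the same form for any pair $ij$ of quarks or antiquarks, whatever their flavours.

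We use Eq.~(\ref{J}) again, with fermion lines $(1,3)$ and $(2,4)$, so that $A$ and $B$ are gluons. The product is proportional to
\[
\frac{M^2\,[jj']^2\,[13][24]}{s_{13}s_{24}\,[2A][A4][1B][B3]},\qquad j\in\{1,3\},\quad j'\in\{2,4\}.
\]
The Schouten identity gives $\la12\ra^2[13][24]=\pm v\hat s^2$. Hence
\begin{equation}
\label{R4}
R_{ij}=C_FT_F\;v\;\frac{\rho^-_{ij}\,(1+x_1^2x_2^2)+\rho^+_{ij}\,(x_1^2+x_2^2)}{x_1x_2\,z_1^2z_2^2}.
\end{equation}
The relative sign follows from charge conjugation: for vector couplings the interference is odd under $2\leftrightarrow4$. The normalization follows from the limit $x_1,x_2\to0$ with opposite helicities. There the two amplitudes are $-2g_s^2\,T^c\otimes T^c$ times the Born current, multiplied respectively by $c_{j,-h}/([p_1k_1]\la p_1k_2\ra)$ and $c_{i,h}/([p_2k_1]\la p_2k_2\ra)$. Their interference is $4g_s^4C_FT_F\,\rho^-_{ij}\,v/(t_1t_2x_1x_2)$.

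Logarithms in Eq.~(\ref{T}) come from the terms $1/x_i$ in the Laurent expansion of $T$. Higher poles give power divergences, which cancel between regions. We take the residue in the fraction of the soft parton, call $x=1-z$ the fraction of the other one, and set $p=x^2+z^2$. Omitting the factor $e_q^2$ in the first four lines, Eqs.~(\ref{T})--(\ref{R4}) give
\begin{equation}
\label{res}
z^{1-N}\,{\rm Res}\,T=
\begin{cases}
-C_F^2(1+z^2)\Big(\dfrac1{x^2}+\dfrac Nx\Big)-C_FC_A\,\dfrac{z\,[N(1+z^2)+2]}{2x^2} & q\bar q,\\[3mm]
T_FC_F\,[2xz-(N+1)p]-T_F\Ct\,z\,(Np+2x^2)/x & qg,\ \text{soft }g,\\[1mm]
T_F\Ct\,z/x^2 & qg,\ \text{soft }q,\\[1mm]
-T_F^2\Ct\,zx/C_F & gg,\\[1mm]
C_FT_F\,(\rho^-_{ij}/x+\rho^+_{ij}\,x) & ij.
\end{cases}
\end{equation}
A second residue, at $x=0$, gives the coefficient $\tau$ of $1/(x_1x_2)$ in $T$:
\begin{equation}
\label{tau}
\tau_{q\bar q}=C_FC_A\,N(N+2),\qquad \tau_{qg}=-T_F\Ct\,N,\qquad \tau_{gg}=0,\qquad \tau_{ij}=C_FT_F\,\rho^-_{ij}.
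\end{equation}
For $z<1$, integration by parts replaces $N$ by $-z\,d/dz$ in Eq.~(\ref{res}). The five lines become
\begin{align}
K_{q\bar q}(z)&=-C_F^2\,(1+z)+C_FC_A\,\frac{z(1+z)(4z-1-z^2)}{2(1-z)^3},\nonumber\\
K^g_{qg}(z)&=T_FC_F\,(2z-1)-T_F\Ct\,\frac{z\,(1-2z-2z^2+2z^3)}{(1-z)^2},\nonumber\\
K^q_{qg}(z)&=T_F\Ct\,\frac{z}{(1-z)^2},\qquad\quad K_{gg}(z)=-\frac{T_F^2\Ct}{C_F}\,z(1-z),\nonumber\\
K_{ij}(z)&=C_FT_F\Big[\frac{\rho^-_{ij}}{1-z}+\rho^+_{ij}\,(1-z)\Big].
\label{K}
\end{align}
Their moments can be defined with any plus prescription, since two prescriptions differ by a polynomial in $N$.

\subsection{Resummed results}
\label{sec:res}

We now apply Eq.~(\ref{area}) to each amplitude and to its conjugate. The product is
\[
e^{-aC_FL^2}\,e^{-a(C_A-C_F)S},
\]
where $S$ is the area in the $(\ln\alpha,\ln\beta)$ plane with $C=C_A$, summed over the two amplitudes.

For one emitted gluon $S=0$. For one quark emitted from line 2, $S=(L+\ln\alpha)^2$, which does not depend on $k_T$ at fixed $\alpha$. At fixed $\alpha$ the integrand of Eq.~(\ref{one}) is a power series in $k_T^2/(\alpha M^2)$. It gives contact terms unless $\alpha\sim e^{-L}$, and there $S$ has no large logarithm. In both channels $a\lambda$ is therefore multiplied by $e^{-aC_FL^2}$.

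For two emissions let $\xi_i=\ln(1/x_i)$, and let $\Delta=L-\xi_1-\xi_2>0$ be the rapidity separation. The partons sit at $(\alpha_1,\beta_1)=(x_1,e^{-L}/x_1)$ and $(\alpha_2,\beta_2)=(e^{-L}/x_2,x_2)$. The region $\alpha<\alpha_k$ has area $(L+\ln\alpha_k)^2/2$, and likewise for $\beta$. The overlap of $\alpha<\alpha_1$ and $\beta<\beta_2$ has area $\Delta^2/2$. In the channels of Eq.~(\ref{cross}), the amplitude with the pole $1/t_1$ projects the forward system onto a colour triplet, so $C=C_F$ in the overlap. There are four cases.
\begin{itemize}
\item \emph{Only gluons are soft.} Then $C=C_F$ everywhere and $S=0$.
\item \emph{$qg$ with a soft quark.} The amplitude with both poles emits the quark from line 2 and has $C=C_A$ for $\alpha<\alpha_2$. In the other amplitude the singularity in $x_2$ comes from $1/s_{23}$, so line 2 emits a virtual quark with momentum $k_1+k_2$. Here $C=C_A$ for $\alpha<\alpha_1$, outside the overlap. Thus
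\[
S=\tfrac12\xi_2^2+\tfrac12\big[(L-\xi_1)^2-\Delta^2\big]=(L-\xi_1)\,\xi_2 .
\]
\item \emph{$gg$ with a soft backward quark.} Only $\xi_1=0$ is needed, since $\tau_{gg}=0$. The first amplitude is as before. The second emits the quark from line 1 and has $C=C_A$ for $\beta>\beta_2$. Thus $S=\frac12\xi_2^2+\frac12[L^2-(L-\xi_2)^2]=L\,\xi_2$.
\item \emph{Four quarks.} In one amplitude line 1 is a gluon between the two emissions, that is for $\beta_1<\beta<\beta_2$. This gives the area $\frac12[(L-\xi_2)^2-\xi_1^2]$. The other amplitude is its mirror image, and the sum is $S=L\,\Delta$.
\end{itemize}

The remaining integrals are elementary. We define
\begin{equation}
u=a\,(C_A-C_F)L^2,\qquad \varphi(u)=\frac{1-e^{-u}}u,\qquad \Ein(u)=\int_0^udt\,\varphi(t).
\end{equation}
With one soft parton, the integral over its $\xi$ gives $L$ for a gluon and $L\varphi(u)$ for a quark. With two soft partons, the integral over $\xi_1+\xi_2<L$ gives $L^2/2$, $L^2\Ein(u)/(2u)$ and $L^2[1-\varphi(u)]/u$ in the first, second and fourth case. Our main result is then
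\begin{equation}
\label{main}
F_{ij,N}(L)\doteq e^{-aC_FL^2}\left[a\,\lambda_{ij}-2a^2\,\Omega_{ij,N}(L)\right],
\end{equation}
where
\begin{align}
\Omega_{q\bar q}&=e_q^2\Big[\tfrac12C_FC_A\,N(N+2)\,L^2+2L\,K_{q\bar q,N}\Big]+\Omega^{4q}_{q\bar q},\nonumber\\
\Omega_{qg}&=e_q^2\Big[-T_F\Ct\,N\,L^2\,\frac{\Ein(u)}{2u}+L\,K^g_{qg,N}+L\,\varphi(u)\,K^q_{qg,N}\Big],\nonumber\\
\Omega_{gg}&=4\sum_qe_q^2\;L\,\varphi(u)\,K_{gg,N},\nonumber\\
\Omega^{4q}_{ij}&=C_FT_F\,\rho^-_{ij}\,L^2\,\frac{1-\varphi(u)}u+2L\,\varphi(u)\,K_{ij,N}.
\label{Omega}
\end{align}
In the last line $K_{ij}$ is always the four-quark function in Eq.~(\ref{K}). For pairs of quarks or antiquarks other than $q\bar q$, this line is the whole of $\Omega$. The channels $gq$, $\bar qg$ and $g\bar q$ equal $qg$. The factor 4 in $\Omega_{gg}$ counts the two beams and the exchange $q\leftrightarrow\bar q$. The coefficient $\lambda$ vanishes in channels that are absent at ${\cal O}(a)$.

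Equations (\ref{inverse}), (\ref{main}) and (\ref{Omega}) give the coefficients $A_n$, and the coefficients $B_n$ for $z<1$. The latter come from the functions $K$ and from one step of evolution of the parton densities acting on the first tower. For example, gluon radiation in the $q\bar q$ channel gives the first tower
\begin{equation}
M^2\Sigma_N=e_q^2\sum_{n\ge1}\frac{a^n(-C_F)^{n-1}L_q^{2n-1}}{(2n-1)\,(n-1)!}\Big[2C_FN(N+1)+(n-1)\,C_AN(N+2)\Big].
\end{equation}
In $\qt$ space the functions $K$ for a soft gluon and for a soft quark are multiplied by
\begin{align}
\int_0^{L_q}dL\,L\,e^{-aC_FL^2}&=\frac{1-e^{-aC_FL_q^2}}{2aC_F},\\
\int_0^{L_q}dL\,L\,\varphi(u)\,e^{-aC_FL^2}&=\frac{\Ein(aC_AL_q^2)-\Ein(aC_FL_q^2)}{2a\,(C_A-C_F)} .
\end{align}

Each term of Eq.~(\ref{towers}) diverges as $\qt\to0$, but the resummed towers tend to constants, of order $\sqrt a$ and $a$ respectively. The finite component is therefore not Sudakov suppressed. Multiplying its fixed-order value by the leading-power form factor would give the wrong logarithms.

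The result can be added to a matched prediction of any leading-power accuracy. One adds to ${\cal W}$ the term $4(F-[F]_{\rm f.o.})/(b^2M^2)$, where $[F]_{\rm f.o.}$ is the expansion to the order of the matching. The parton densities are expanded along with $F$.

Some care is needed with the unitarity constraint of Ref.~\cite{Bozzi}, which preserves the total cross section. The variable $\ln(1+Q^2b^2/b_0^2)$ used there, with $Q\sim M$, itself generates terms $a^nL^{2n-1}/(b^2Q^2)$. These have one more logarithm than the true ones. They are avoided by using $\frac12\ln(1+M^4b^4/b_0^4)$ in place of $L$. This variable differs from $L$ only at order $b^{-4}$, and it vanishes as $b^4$ at small $b$. The added term then vanishes at $b=0$, and the constraint is kept.

\subsection{Comparison with known results}
\label{sec:checks}

At ${\cal O}(a)$, Eq.~(\ref{lambda}) agrees with the moments of the NLP logarithms in Eqs.~(4.3), (4.4), (4.7) and (4.8) of Ref.~\cite{Cieri}.

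At ${\cal O}(a^2)$ we can use the EEC in $e^+e^-$ annihilation, which is known analytically in QCD \cite{Dixon}. It is obtained by crossing $p_1$ and $p_2$ to the final state. If $\chi$ is the angle between them and $\zeta=(1-\cos\chi)/2$, then $\omega=(1-\zeta)/\zeta$. Their phase space is proportional to $\hat s\,d\hat s$ and their energy weight to $\hat s(1+\omega)$, which selects $N=-3$. The highest logarithms of the EEC are thus those of $M^2\Sigma_{-3}/(4\zeta^3)$, with $e_q^2=1$.

The $qg$ channel enters twice, with $T_F\to-C_F$, and the four-quark terms cancel by charge conjugation. Equations (\ref{lambda}) and (\ref{tau}) give $\lambda=6C_F$ and $\tau=6C_F(C_A-C_F)$. Including the leading power, the coefficient of $a^2L_q^3$ in $M^2\Sigma_{-3}$ is $-2C_F^2/\omega-(C_F\lambda+\tau)/3$. We obtain
\begin{equation}
a^2\ln^3(1-\zeta)\left[\frac{C_F^2}{2(1-\zeta)}+C_F\Big(C_F+\frac{C_A}2\Big)\right],
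\end{equation}
in agreement with Eq.~(12) of Ref.~\cite{Dixon}.

For $C_A=2C_F$ the comparison can be made at all angles. This tests Eq.~(\ref{calR}) to all orders in $v$, and hence beyond the soft limit. The logarithmic part of the convolution of $(\bar\kappa_1\kappa_2)^k/(\bk_1^2\bk_2^2)$ is $-\qt^{2k-2}L_q$ for every $k\ge1$, so all powers enter in the same way. Only the $q\bar q$ channel has poles in both $x_1$ and $x_2$. Its double residue with the weight (\ref{weight}), summed over powers of $\omega$, is
\begin{equation}
\tau(\zeta)=C_F^2\left[\zeta^{1-N}+\zeta^{-1-N}+2\zeta^N\,{}_2F_1(N,N+2;1;1-\zeta)\right].
\end{equation}
The lowest-order EEC gives $\lambda(\zeta)=-2C_F(3-2\zeta)(2\zeta^2-6\zeta+3)/\zeta^3$. At $N=-3$ the coefficient of $a^2\ln^3(1-\zeta)$ is then
\begin{equation}
\frac{C_F\lambda(\zeta)+\tau(\zeta)}{12\,\zeta^2(1-\zeta)}
=C_F^2\left[\frac{1+\zeta^2}{12(1-\zeta)}+\frac{4\zeta^3-18\zeta^2+21\zeta-5}{6\,\zeta^5(1-\zeta)}\right].
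\end{equation}
This is exactly the coefficient that follows from Eqs.~(9) and (10) of Ref.~\cite{Dixon}.

The terms proportional to $N^2$ can be compared with the fully differential soft function, which is known to three loops \cite{LiZhu}. Its logarithm is a sum of harmonic polylogarithms of argument $-Y$, with $Y=b^2M^2/(4N^2)$. A function $H_{2,\dots}$ of weight $w$ and depth $d$ contains the term $(-1)^{d-1}\ln^{w-2}Y/[(w-2)!\,Y]$. Functions with a larger first index have fewer logarithms at this power. The terms $4H_2$ at one loop and $-8H_{2,2}-16H_{2,1,1}$ at two loops give
\[
F=e^{-aC_FL^2}N^2\left[2aC_F-a^2C_FC_AL^2\right],
\]
as in Eq.~(\ref{main}). Our result also requires that there be no term $a^3C_FC_A^2L^4$ in the bracket. Equation (7) of Ref.~\cite{LiZhu} gives for it a multiple of
\[
-24+16+56+80-64-96-160+192=0 .
\]

Finally, when all colour charges are equal we have $u=0$. The first tower is then a combination of an error function and $L_q$ times a Gaussian. This is the all-order form found for the EEC in ${\cal N}=4$ Yang--Mills theory by an independent method \cite{CZZ}. The dependence on $u$ and the four-quark terms are predictions that these comparisons do not test.

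\section{Summary}
\label{sec:sum}

We have extended the resummation of the Drell--Yan $\qt$ spectrum to its finite component, which existing predictions treat at fixed order. In impact-parameter space the relevant NLP terms come from one emission and from the double collinear residue of two emissions. The virtual corrections multiply them by Sudakov factors that depend on the rapidities of the soft quarks. Equations (\ref{inverse}), (\ref{main}) and (\ref{Omega}) give the leading tower completely, and the next tower for all $z<1$, in every partonic channel. They can be combined with leading-power resummation of any accuracy without changing the total cross section.

The part of the second tower supported at $z=1$ remains to be computed, so for the hadronic spectrum only the first tower is complete. That part requires two soft partons at comparable rapidities, three at separated rapidities, and the single-logarithmic terms of the evolution. Our argument also stops at NLP, since at the next power the exponent $\nu$ reaches the poles of Eq.~(\ref{psi}). We have not studied the numerical size of the new terms.

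\end{document}
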